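\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\A}{\mathcal A}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}

\title[Geodesic connectedness of homogeneous manifolds]{Maslov index and geodesic connectedness of compact homogeneous semi-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the values of the index for which the Hopf--Rinow theorem holds in compact simply connected homogeneous semi-Riemannian manifolds. In index one, any two points are joined by spacelike geodesics of arbitrarily large length; no timelike Killing field is required. In every index greater than one there are pairs of points joined by no geodesic, and this already happens for left-invariant metrics on $\mathrm{SU}(2)^3$. The existence result follows from a criterion, valid in all signatures, that involves only the Maslov index of null trajectories.
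\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact Riemannian manifold is geodesically complete, and any two of its points are joined by a geodesic. Both halves of this statement fail for indefinite metrics, and the first does not imply the second. De Sitter space is complete and homogeneous, yet it is not geodesically connected \cite{CM}, and complete tori may have the same defect (see \cite{Bates} for affine connections and the survey \cite{San1} for Lorentzian metrics). If one assumes compactness and homogeneity together, the first half is restored by a theorem of Marsden \cite{Mar}. The structure of these manifolds is discussed in \cite{Zeg}, and their closed geodesics in \cite{ABZ}. To our knowledge the second half, geodesic connectedness, has remained undecided for them, even for a general left-invariant Lorentzian metric on the three-sphere.

The difficulty is that the action functional is strongly indefinite and that no compactness is available for nearly null curves. The variational theory overcomes this by means of a timelike Killing field together with a coercivity or causality assumption \cite{BF,GP,CFS}, by means of a static structure (see \cite{San2} for the compact case), or by means of a global splitting of space and time \cite{AM}. A compact simply connected Lorentzian manifold has no such splitting, and a homogeneous one need not have a timelike Killing field.

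In this paper we settle the question for simply connected manifolds, as a function of the index. We prove that in a compact homogeneous Lorentzian manifold with finite fundamental group any two points are joined by spacelike geodesics of arbitrarily large length (Corollary~\ref{cor:finite}). This covers all left-invariant Lorentzian metrics on compact semisimple Lie groups. On the other hand, $\mathrm{SU}(2)^3$ carries left-invariant metrics of every index between $2$ and $7$ that are not geodesically connected (Proposition~\ref{prop:counter}). It follows that \emph{all compact simply connected homogeneous manifolds of index $\nu$ are geodesically connected if and only if $\nu\le1$} (Theorem~\ref{thm:threshold}). The positive result is deduced from a criterion that requires neither homogeneity nor Lorentzian signature (Theorem~\ref{thm:criterion}). It applies to metrics whose geodesic flow has a positive definite quadratic integral, a class considered in \cite{AC} in connection with closed geodesics.

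The idea is to deform a Riemannian metric into the given one and to follow a minimax value along the way. The deformation has to cross a degenerate quadratic form, and the minimax value could escape to infinity along nearly null trajectories. We show that such trajectories have large Maslov index when they are long, so they cannot carry a homology class of fixed degree. The use of index bounds to obtain a priori estimates is familiar from semilinear elliptic equations \cite{BL}. The minimax values are the spectral numbers of Viterbo and Oh \cite{Vit,Oh}, taken in the Floer complex of Abbondandolo and Schwarz \cite{AS}. Conjugate points of left-invariant Riemannian metrics have been detected with explicit test fields in \cite{LLP}; our test fields are built from pairs of Killing fields.

The facts that we need on the Maslov index and on spectral numbers are gathered in Section~\ref{sec:prel}. Section~\ref{sec:killing} deals with the growth of the index in homogeneous spaces, and the existence theorems are proved in Section~\ref{sec:existence}. The counterexamples and a further application of the criterion are in Section~\ref{sec:final}.

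\section{Symplectic preliminaries}\label{sec:prel}

Throughout the paper $M$ is a closed connected $n$-manifold and $\pi:T^*M\to M$ is its cotangent bundle. The Hamiltonian field $X_F$ of a function $F$ on $T^*M$ is given in canonical coordinates by $q'=\partial_pF$, $p'=-\partial_qF$, and its flow is denoted by $\phi_F^t$. All the flows that we consider are complete. We call $F$ \emph{quadratic} if its restriction to each fiber is a quadratic form, possibly degenerate. The geodesic flow of a semi-Riemannian metric $g$ is the flow of the quadratic Hamiltonian $H(\xi)=\frac12g^{-1}(\xi,\xi)$.

\subsection{The Maslov index}
Given a path $\Lambda$ of Lagrangian subspaces of $\R^{2n}$ and a Lagrangian $L$, let $\mu(\Lambda,L)$ be the Maslov index of Robbin and Salamon \cite{RS}. It is invariant under homotopies with fixed endpoints, and it is additive under concatenations and direct sums. When all crossing forms are nondegenerate, it is the sum of their signatures, with weight $\frac12$ at the endpoints. We will only need its value up to a bounded error. Set $c_0=6n$.

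\begin{lem}\label{lem:maslov}
Let $L,L',L_1,L_2$ be Lagrangians and let $\Psi$ be a path of symplectic matrices.
\begin{itemize}
\item[(a)] $|\mu(\Lambda,L)-\mu(\Lambda,L')|\le2n$.
\item[(b)] If all the $\Lambda(t)$ are transversal to one Lagrangian $W$, then $|\mu(\Lambda,L)|\le3n$.
\item[(c)] $|\mu(\Psi L_1,L)-\mu(\Psi L_2,L)|\le c_0$.
\end{itemize}
\end{lem}
\begin{proof}
The difference in (a) is a H\"ormander index, which is half of an alternating sum of four signatures of $n\times n$ matrices \cite[Theorem~3.5]{RS}. For (b), take $L'$ transversal to $W$. Then $\Lambda$ is a path of graphs of symmetric matrices over $L'$, and $\mu(\Lambda,L')$ is, up to sign, half the variation of their signature. Now use (a). For (c), join $L_1$ to $L_2$ by a path of Lagrangians transversal to a common $W$. By homotopy invariance, the difference to be estimated is the difference of the indices of the images of this path under the two endpoints of $\Psi$, and (b) applies to both.
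\end{proof}

Let $\Ver=\Ker\,\dd\pi$ be the vertical Lagrangian distribution of $T^*M$. For $\xi\in T^*M$ and $T\ge0$ we set
\[
m_F(\xi,T)=\mu\big([0,T]\ni t\mapsto\dd\phi_F^t(\Ver_\xi),\ \Ver\big),
\]
computed in any symplectic trivialization along the orbit that makes $\Ver$ constant. The sign is chosen so that the crossing forms are the restrictions of the fiber Hessian of $F$. For the Hamiltonian of a metric $g$, the crossings $t>0$ are the conjugate instants of the geodesic. The crossing form at $t$ is then the restriction of $g$ to the space of vectors $J'(t)$, where $J$ is a Jacobi field with $J(0)=J(t)=0$.

\begin{lem}\label{lem:props}
Let $F_b$ be Hamiltonians depending smoothly on a real parameter $b$.
\begin{itemize}
\item[(a)] $\big|m_{F_b}(\xi,T+T')-m_{F_b}(\xi,T)-m_{F_b}(\phi^T_{F_b}(\xi),T')\big|\le c_0$.
\item[(b)] Every triple $(b,\xi,T)$ has a neighborhood on which $m$ differs from $m_{F_b}(\xi,T)$ by at most $c_0$. In particular, $m$ is bounded on compact sets of triples.
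\item[(c)] If $F$ is quadratic and $r>0$, then $m_F(r\xi,T)=m_F(\xi,rT)$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) follows from additivity and Lemma~\ref{lem:maslov}(c). For (b), join the two triples by a short path. This gives a homotopy of Lagrangian paths whose initial point is always $\Ver$ and whose final point stays transversal to a fixed Lagrangian, so Lemma~\ref{lem:maslov}(b) applies. For (c), fiber dilations preserve $\Ver$, multiply the symplectic form by a positive constant and rescale the time of $\phi_F$.
\end{proof}

The index is almost unchanged when conserved quantities are frozen.

\begin{lem}\label{lem:freeze}
Let $F_0,P_1,\dots,P_k$ be Poisson commuting functions, let $h:\R^k\to\R$ be smooth, and let $F=F_0+h(P_1,\dots,P_k)$. Fix $\xi$, and set $b_a=\partial_ah(P(\xi))$ and $\bar F=F_0+\sum_ab_aP_a$. If the span of the vectors $X_{P_a}(\xi)$ meets $\Ver_\xi$ only at $0$, then $|m_F(\xi,T)-m_{\bar F}(\xi,T)|\le c_0$ for all $T$.
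\end{lem}
\begin{proof}
The point $\phi_F^t(\zeta)$ is obtained from $\zeta$ by following the commuting flows of $F_0$ for time $t$ and of $P_a$ for time $t\,\partial_ah(P(\zeta))$. Differentiating at $\zeta=\xi$, we get $\dd\phi_F^t=\dd\phi_{\bar F}^t\circ A_t$, where
\[
A_tv=v+t\sum_{a,c}\partial_a\partial_ch(P(\xi))\,\dd P_c(v)\,X_{P_a}(\xi).
\]
The span of the $X_{P_a}(\xi)$ is isotropic, so it is contained in a Lagrangian $W$ transversal to $\Ver_\xi$. The forms $\dd P_c$ vanish on $W$. Hence $A_t$ fixes $W$, and $A_t\Ver_\xi$ is transversal to $W$ for all $t$. The path defining $m_F(\xi,T)$ is homotopic to the path defining $m_{\bar F}(\xi,T)$ followed by $t\mapsto\dd\phi^T_{\bar F}A_t\Ver_\xi$. Lemma~\ref{lem:maslov}(b) applies to the latter.
\end{proof}

At a fixed point of the flow the linearized system has constant coefficients, and its index can be read from a normal form. General formulas for the systems $v''=Av$ are given in \cite{J-P}; we need only the semidefinite, diagonal case.

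\begin{lem}\label{lem:constant}
Let $\xi$ be a local minimum of $F$, and assume that the linearization of $X_F$ at $\xi$ has a nonzero eigenvalue. Then $m_F(\xi,T)\to+\infty$ as $T\to+\infty$.
\end{lem}
\begin{proof}
By \cite[Theorem~21.5.3]{Hor}, there are linear symplectic coordinates $(u,v)$ on $T_\xi T^*M$ in which the quadratic part of $F$ is
\[
\tfrac12\sum_{i\le k}\lambda_i(u_i^2+v_i^2)+\tfrac12\sum_{k<i\le l}v_i^2,\qquad\lambda_i>0.
\]
The assumption on the eigenvalues means that $k\ge1$. Let $L=\{u=0\}$. The index $\mu(\dd\phi^t_FL,L)$ is a sum over the coordinate planes. Each of the first $k$ planes gives a positive crossing at every multiple of $\pi/\lambda_i$, and the other planes give a bounded contribution. Thus this index tends to $+\infty$. By Lemma~\ref{lem:maslov}(a) and (c), we may replace $L$ by $\Ver_\xi$.
\end{proof}

\subsection{Spectral numbers}
Fix $x_0,y\in M$ and a positive definite quadratic Hamiltonian $H_*$. Let $\mathcal F$ be the set of smooth Hamiltonians that coincide with $H_*$ outside a compact set. A \emph{chord} of $F$ is an orbit $t\mapsto\phi_F^t(\xi)$, $t\in[0,1]$, with $\pi(\xi)=x_0$ and $\pi(\phi_F^1(\xi))=y$. Its \emph{degree} is $m_F(\xi,1)-\frac n2$, and its \emph{action} is
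\[
\A_F(\xi)=\int_0^1\big(p\cdot\partial_pF-F\big)\,\dd t.
\]
We say that $F$ is \emph{nondegenerate} if $y$ is a regular value of the restriction of $\pi\circ\phi^1_F$ to $T^*_{x_0}M$.

Let $\Omega$ be a component of the space of $H^1$ paths from $x_0$ to $y$. By \cite{AS}, the chords of a nondegenerate $F\in\mathcal F$ that project into $\Omega$ generate a complex over $\Z_2$. This complex is graded by the degree and filtered by the action, and it has finitely many generators below each level. Continuation maps identify its homology with that of the complex of $H_*$, which is isomorphic, as a filtered complex, to the Morse complex of the Riemannian energy. For $0\ne a\in H_j(\Omega;\Z_2)$, let $s(a,F)$ be the least action level at which $a$ is represented. The following properties are standard consequences of this construction. Part (b) is the energy estimate for continuation maps (compare \cite{Oh}).

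\begin{prop}\label{prop:floer}
Let $H_*$ and $F,F'\in\mathcal F$ be nondegenerate.
\begin{itemize}
\item[(a)] $s(a,F)$ is the action of a chord of $F$ of degree $j$ that projects into $\Omega$.
\item[(b)] $|s(a,F)-s(a,F')|\le\max|F-F'|$.
\item[(c)] $s(a,H_*)$ is at most the maximum of the Riemannian energy on any singular cycle representing $a$.\qed
\end{itemize}
\end{prop}

\section{Killing fields and conjugate points}\label{sec:killing}

In this section $G$ is a compact connected Lie group acting transitively on $M$. We identify the elements of its Lie algebra $\mathfrak g$ with vector fields on $M$, and we denote by $G'$ the commutator subgroup, whose Lie algebra is $[\mathfrak g,\mathfrak g]$. Let $(Y_a)$ be an orthonormal basis for an $\mathrm{Ad}$-invariant inner product on $\mathfrak g$. Then
\begin{equation}\label{eq:K}
K(\xi)=\tfrac12\sum_a\xi(Y_a)^2
\end{equation}
is a $G$-invariant positive definite quadratic Hamiltonian. It commutes with every $G$-invariant Hamiltonian, since each function $\xi(Y_a)$ does. This is the reason behind Marsden's theorem.

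\begin{defin}
A covector $\xi\in T_x^*M$ is \emph{central} if it vanishes on the tangent space of the $G'$-orbit of $x$.
\end{defin}

\begin{lem}\label{lem:pair}
If $\xi$ is not central, then there exist $Y,Z\in\mathfrak g$ with $\xi(Y)=\xi(Z)=0$ and $\xi([Y,Z])\ne0$.
\end{lem}
\begin{proof}
Otherwise $\mathfrak s=\{Y\in\mathfrak g:\xi(Y)=0\}$ is a subalgebra of codimension one. For $Y\in\mathfrak s$, the skew-symmetric map $\mathrm{ad}_Y$ preserves the line $\mathfrak s^\perp$, and so it vanishes on that line. Therefore $[\mathfrak g,\mathfrak g]=[\mathfrak s,\mathfrak s]\subset\mathfrak s$, and $\xi$ is central.
\end{proof}

\begin{lem}\label{lem:conj}
Let $H$ be the Hamiltonian of a $G$-invariant metric $g$, and let $\xi$ be a non central covector. Assume either that $g$ is Riemannian, or that $g$ is Lorentzian and $H(\xi)=0$. Then $m_H(\xi,T)\to+\infty$ as $T\to+\infty$.
\end{lem}
\begin{proof}
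Let $\gamma$ be the geodesic determined by $\xi$. We first check that the crossing form at every conjugate instant $t>0$ is positive definite. This is clear if $g$ is Riemannian. In the null case, let $J\ne0$ be a Jacobi field vanishing at $0$ and at $t$. The affine function $g(J,\gamma')$ vanishes twice, so $J'(t)\perp\gamma'(t)$. Moreover $J'(t)$ is not a multiple of $\gamma'(t)$, for otherwise $J(\tau)$ would be a nonzero multiple of $(\tau-t)\gamma'(\tau)$ and could not vanish at $0$. Hence $g(J'(t),J'(t))>0$. It is therefore enough to show that there are infinitely many conjugate instants.

Let $N$ be the bundle $\gamma'^\perp$ in the Riemannian case, and $\gamma'^\perp/\R\gamma'$ in the null case. In both cases $g$ induces a positive definite product $\langle\cdot,\cdot\rangle$ on $N$, and the Jacobi equation induces a system $u''+Ru=0$ with $R$ symmetric. The conjugate instants of this system are conjugate instants of $\gamma$ (see \cite[Section~10.3]{BEE} for the null case). By the Morse index theorem, it suffices to find infinitely many sections of $N$, supported in non overlapping compact intervals of $[0,\infty)$, on which
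\[
I(u)=\int\big(|u'|^2-\langle Ru,u\rangle\big)\,\dd t
\]
is negative.

Take $Y,Z$ as in Lemma~\ref{lem:pair}. These are Killing fields, so their restrictions to $\gamma$ are Jacobi fields, and they remain orthogonal to $\gamma'$. They define solutions $y,z$ of the system in $N$. Since $M$ is compact,
\[
|y|^2+|z|^2=g(Y,Y)+g(Z,Z)\le C
\]
for some constant $C$. As $\nabla Y$ and $\nabla Z$ are skew-symmetric, the Wronskian of $y$ and $z$ is
\[
w=\langle y',z\rangle-\langle y,z'\rangle=g(\nabla_YZ-\nabla_ZY,\gamma')=\xi([Y,Z])\ne0.
\]
Changing the sign of $Z$ if necessary, we assume $w<0$. Let $u=\alpha y+\beta z$, where the functions $\alpha,\beta$ vanish at the ends of an interval. Integration by parts over that interval gives
\[
I(u)=\int|\alpha'y+\beta'z|^2\,\dd t+w\int(\alpha\beta'-\alpha'\beta)\,\dd t.
\]
Choose $\alpha=\cos\varepsilon t-1$ and $\beta=\sin\varepsilon t$ on $[2\pi k/\varepsilon,2\pi(k+1)/\varepsilon]$. Then $I(u)\le2\pi(\varepsilon C+w)$, which is negative for all $k$ if $\varepsilon<|w|/C$.
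\end{proof}

The same pair of Killing fields controls the degenerate case.

\begin{lem}\label{lem:degenerate}
Let $H$ be a $G$-invariant positive semidefinite quadratic Hamiltonian whose kernel in each fiber is one-dimensional. If $\xi$ is not central and $H(\xi)=0$, then $m_H(\xi,T)\to+\infty$ as $T\to+\infty$.
\end{lem}
\begin{proof}
Near $x=\pi(\xi)$, let $\theta$ be the $1$-form that spans the kernel of $H$ and satisfies $\theta_x=\xi$ and $K(\theta)\equiv K(\xi)$. Its Lie derivative along every element of $\mathfrak g$ vanishes. For $Y,Z$ as in Lemma~\ref{lem:pair} this gives
\[
\dd\theta(Y,Z)=\theta([Y,Z])\ne0\quad\text{at }x.
\]
Thus the restriction of $\dd\theta_x$ to $\Ker\,\theta_x$ is not zero.

Write $H=\frac12\sum_{i=1}^{n-1}P_i^2$, where $P_i(\zeta)=\zeta(X_i)$ and $(X_i)$ is a local frame of $\Ker\,\theta$. The covector $\xi$ is a minimum of $H$, and all the $P_i$ vanish at $\xi$. Along the flow, $P_i'=\sum_j\{P_i,P_j\}P_j$. Hence the linearization of $X_H$ at $\xi$ acts on the span of the independent forms $\dd P_i$ by the matrix
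\[
\{P_i,P_j\}(\xi)=\pm\dd\theta_x(X_i,X_j).
\]
This matrix is skew-symmetric and nonzero, so it has a nonzero eigenvalue. Lemma~\ref{lem:constant} concludes the proof.
\end{proof}

\section{Existence of connecting geodesics}\label{sec:existence}

We now drop the homogeneity assumption. Let $g$ be a semi-Riemannian metric of any signature on $M$, with Hamiltonian $H$. Let $K$ be a positive definite quadratic Hamiltonian with $\{H,K\}=0$. For $b\in\R$ we write
\[
H_b=H+bK,\qquad m_b=m_{H_b}.
\]

\begin{defin}
The pair $(H,K)$ is \emph{focusing} if $\sup_{T>0}m_b(\xi,T)=+\infty$ for all $b\ge0$ and all $\xi\ne0$ such that $H_b(\xi)=0$.
\end{defin}

Assume that $(H,K)$ is focusing, and fix $B>0$ such that $H_B$ is positive definite. We begin by making the growth of the index uniform near the null cones.

\begin{lem}\label{lem:growth}
There exist $\varepsilon,\kappa,C>0$ such that, for $b\in[0,2B]$,
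\[
|H_b(\xi)|\le2\varepsilon K(\xi)\quad\Longrightarrow\quad m_b(\xi,1)\ge\kappa\sqrt{K(\xi)}-C.
\]
\end{lem}
\begin{proof}
Consider the compact set $S=\{(b,\xi):b\in[0,2B],\ K(\xi)=1\}$. The flow $(b,\xi)\mapsto(b,\phi^t_{H_b}(\xi))$ preserves $S$ and the function $H_b(\xi)$. For each zero of this function choose $T>0$ with $m_b(\xi,T)\ge2c_0+1$. By Lemma~\ref{lem:props}(b), we have $m\ge c_0+1$ at this same $T$ on a neighborhood of the point. Finitely many of these neighborhoods cover the zero set. They therefore cover the invariant set
\[
S_\varepsilon=\{(b,\xi)\in S:|H_b(\xi)|\le2\varepsilon\}
\]
for some $\varepsilon>0$. Let $T_*$ be the largest of the corresponding times (or $T_*=1$ if the zero set is empty).

An orbit segment of duration $T$ in $S_\varepsilon$ can be cut into $k\ge T/T_*-1$ consecutive pieces of index at least $c_0+1$, followed by a piece of duration less than $T_*$. The index of the last piece is bounded below by a constant $-C'$. By Lemma~\ref{lem:props}(a),
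\[
m_b(\xi,T)\ge k(c_0+1)-kc_0-C'\ge T/T_*-1-C'.
\]
The statement for $\xi\ne0$ follows from Lemma~\ref{lem:props}(c), and the case $\xi=0$ is covered by enlarging $C$.
\end{proof}

Set $\delta=\min\{1,\varepsilon/B\}$. Given $R>0$, choose a smooth nonincreasing function $\rho:[0,\infty)\to[0,1]$ with compact support such that
\[
\rho=1\ \text{ on }[0,R],\qquad|k\rho'(k)|\le\delta\ \text{ for all }k.
\]
Such a function exists because $\int^\infty\dd k/k$ diverges. For $\sigma\in[0,1]$ define
\begin{equation}\label{eq:F}
F_\sigma=H+B\big(1-\sigma\rho(K)\big)K.
\end{equation}
These Hamiltonians coincide with $H_*=H_B$ outside a compact set. Moreover $F_0=H_B$, and $F_1=H$ on $\{K\le R\}$. The next estimate does not depend on the truncation.

\begin{lem}\label{lem:apriori}
For each $j$ there is a constant $K_j>0$, independent of $R$, $\rho$, $\sigma$ and the endpoints, such that every chord of $F_\sigma$ of degree $j$ satisfies
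\[
K(\xi)\le K_j+|\A_{F_\sigma}(\xi)|/\varepsilon.
\]
\end{lem}
\begin{proof}
Write $F_\sigma=H+h(K)$. Both $H$ and $K$ are constant along the chord. Let $k=K(\xi)$ and
\[
b=h'(k)=B(1-\sigma\rho(k))-B\sigma k\rho'(k)\in[0,2B].
\]
Since $H$ and $K$ are quadratic, the action is
\[
\A_{F_\sigma}(\xi)=H(\xi)+2bk-h(k)=H_b(\xi)-B\sigma k^2\rho'(k).
\]
Hence $|\A_{F_\sigma}(\xi)-H_b(\xi)|\le\varepsilon k$. If $|H_b(\xi)|>2\varepsilon k$, it follows that $k\le|\A_{F_\sigma}(\xi)|/\varepsilon$.

Suppose instead that $|H_b(\xi)|\le2\varepsilon k$. The vector $X_K(\xi)$ is either zero or not vertical, so Lemma~\ref{lem:freeze} gives $m_b(\xi,1)\le j+\frac n2+c_0$. Lemma~\ref{lem:growth} then bounds $k$ in terms of $j$.
\end{proof}

We can now prove the general criterion.

\begin{teo}\label{thm:criterion}
Let $(M,g)$ be a closed semi-Riemannian manifold whose Hamiltonian $H$ belongs to a focusing pair $(H,K)$. Then, for all $x_0,x_1\in M$, every homotopy class of paths from $x_0$ to $x_1$ contains a geodesic. If $\pi_1(M)$ is finite, every such class contains spacelike geodesics of arbitrarily large length.
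\end{teo}
\begin{proof}
Let $\Omega$ be the given class, and let $0\ne a\in H_j(\Omega;\Z_2)$. We will find a geodesic in $\Omega$ whose initial covector $\xi$ satisfies $H(\xi)\ge e_j$, where
\[
e_j=\inf\big\{H_B(\zeta):\zeta\in T^*_{x_0}M,\ m_B(\zeta,1)\ge j\big\}.
\]
The first statement follows by taking $j=0$. By Lemma~\ref{lem:props}(b), $e_j\to+\infty$ as $j\to\infty$. If $\pi_1(M)$ is finite, then $H_j(\Omega;\Z_2)\ne0$ for infinitely many $j$ by Serre's theorem \cite{Ser}, and the second statement follows as well.

\smallskip
\emph{Choice of the constants.} Let $U$ be a small convex ball around $x_1$ for the Riemannian metric defined by $H_B$. For $y\in U$, appending the short geodesic from $x_1$ to $y$ identifies $\Omega$, up to homotopy, with a class of paths from $x_0$ to $y$. A fixed cycle representing $a$ is carried to cycles whose energy is bounded by a constant $E$ independent of $y$. Set
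\[
A=(E+\varepsilon K_j)\,e^{B/\varepsilon},\qquad R=K_j+A/\varepsilon+1,
\]
and consider the family \eqref{eq:F} for this $R$. By the theorems of Sard and Fubini, for almost every $y\in U$ the set $\Sigma$ of those $\sigma$ for which $F_\sigma$ is nondegenerate has full measure in $[0,1]$ and contains $0$ and $1$. Fix such a point $y$.

\smallskip
\emph{Variation of the spectral number.} By Proposition~\ref{prop:floer}(b), the function $s(\sigma)=s(a,F_\sigma)$ is Lipschitz on $\Sigma$, and it extends to a Lipschitz function on $[0,1]$. Parts (a) and (c) of the same proposition give
\[
0\le e_j\le s(0)\le E.
\]
By the implicit function theorem, the nondegenerate chords of degree $j$ lie on countably many smooth arcs $\sigma\mapsto\xi_i(\sigma)$, along which the degree is constant. Let $a_i(\sigma)$ be the action along the $i$-th arc. Chords are critical points of the action, so
\[
a_i'(\sigma)=-\int_0^1\partial_\sigma F_\sigma\,\dd t=B\,\rho\big(K(\xi_i(\sigma))\big)\,K(\xi_i(\sigma)).
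\]
By Lemma~\ref{lem:apriori}, $0\le a_i'\le B(K_j+|a_i|/\varepsilon)$.

The sets $\{\sigma:s(\sigma)=a_i(\sigma)\}$ cover $\Sigma$, by Proposition~\ref{prop:floer}(a), and each of them has at most countably many isolated points. At a non isolated point where $s$ is differentiable we have $s'=a_i'$. Therefore
\[
0\le s'\le B\big(K_j+|s|/\varepsilon\big)\quad\text{almost everywhere}.
\]
Thus $s$ is nondecreasing and nonnegative, and Gronwall's inequality yields
\[
e_j\le s(1)\le A.
\]

\smallskip
\emph{Conclusion.} The number $s(1)$ is the action of a chord of $F_1$ of degree $j$ in the given class. By Lemma~\ref{lem:apriori}, its initial covector satisfies $K(\xi)\le K_j+A/\varepsilon<R$. Since $F_1=H$ on $\{K\le R\}$, this chord is a geodesic of $g$ from $x_0$ to $y$, and $H(\xi)=s(1)\ge e_j$. Now let $y$ tend to $x_1$. The initial covectors remain in the compact set $\{K\le R\}\cap T^*_{x_0}M$, so a subsequence of them converges. The limit defines the required geodesic in $\Omega$.
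\end{proof}

Combining this with the results of Section~\ref{sec:killing}, we obtain:

\begin{teo}\label{thm:lorentz}
Let $G$ be a compact connected Lie group acting transitively and isometrically on a Lorentzian manifold $(M,g)$. If $g$ restricts to a Lorentzian metric on the orbits of $G'$, then every homotopy class of paths between two points of $M$ contains a geodesic.
\end{teo}
\begin{proof}
We show that $(H,K)$ is focusing, with $K$ as in \eqref{eq:K}. Let $b\ge0$, and let $\xi\ne0$ satisfy $H_b(\xi)=0$. Then $H(\xi)=-bK(\xi)\le0$. The orthogonal complements of the $G'$-orbits are spacelike, so $H$ is positive on nonzero central covectors. Hence $\xi$ is not central.

In each fiber, $H_b$ is positive definite on a hyperplane, because $H$ is, and it has a nonzero null vector. By homogeneity, it is either Lorentzian in all fibers or positive semidefinite with one-dimensional kernel in all fibers. Lemma~\ref{lem:conj} applies in the first case and Lemma~\ref{lem:degenerate} in the second.
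\end{proof}

\begin{cor}\label{cor:finite}
In a compact homogeneous Lorentzian manifold with finite fundamental group, any two points are joined by spacelike geodesics of arbitrarily large length.
\end{cor}
\begin{proof}
The identity component of the isometry group is transitive. Its stabilizers have finitely many components, because $\pi_1(M)$ is finite. Montgomery's theorem \cite{Mon} states that in this situation a compact connected subgroup $G$ is also transitive. The quotient $M/G'$ is a torus, and $M$ fibers over it with connected fibers. Since $\pi_1(M)$ is finite, this torus is a point. Thus $G'$ is transitive, and the proof of Theorem~\ref{thm:lorentz} shows that $(H,K)$ is focusing. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\section{Some examples and final remarks}\label{sec:final}

\subsection{Metrics of index greater than one}
Our examples rest on a familiar feature of the magnetic monopole: a charged particle on the round two-sphere moves on small circles, so it never travels between antipodal points.

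On the unit sphere $S^3\subset\C^2$ let $V=(iz_1,iz_2)$ be the Hopf field. Let $\alpha$ be the $1$-form dual to $V$ for the round metric $g_{\mathrm{rd}}$, and let $h=g_{\mathrm{rd}}-\alpha^2$. These tensors are invariant under $\mathrm U(2)$, and $V$ spans the kernel of $h$. We have
\begin{equation}\label{eq:split}
V=V'+V'',\qquad V'=(iz_1,0),\quad V''=(0,iz_2).
\end{equation}
Both $V'$ and $V''$ belong to $\mathfrak u(2)$. The field $V''$ vanishes at $e_1=(1,0)$, and $V'$ vanishes at $e_2=(0,1)$.

Let $M=S^3\times S^3\times\mathrm{SU}(2)$. For $i=1,2$, denote by $h_i,\alpha_i,V_i$ the above objects on the $i$-th factor. Let $\theta_1,\theta_2,\theta_3$ be a left-invariant coframe on the third factor. Given signs $\epsilon_1,\epsilon_2,\epsilon_3$, set
\begin{equation}\label{eq:metric}
g=\epsilon_1h_1+\epsilon_2h_2+2\alpha_1\theta_1+2\alpha_2\theta_2+\epsilon_3\theta_3^2,
\end{equation}
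where $2\alpha\theta=\alpha\otimes\theta+\theta\otimes\alpha$.

\begin{prop}\label{prop:counter}
Formula \eqref{eq:metric} defines left-invariant metrics on $\mathrm{SU}(2)^3$ of every index between $2$ and $7$. None of them is geodesically connected.
\end{prop}
\begin{proof}
The tensor $g$ is invariant under $\mathrm U(2)\times\mathrm U(2)\times\mathrm{SU}(2)$, and the subgroup $\mathrm{SU}(2)^3$ acts simply transitively. Each tangent space is the orthogonal sum of two definite planes of signs $\epsilon_1$ and $\epsilon_2$, two Lorentzian planes, and a line of sign $\epsilon_3$. This proves the first statement.

Let $C\subset\mathrm{SU}(2)$ be the circle subgroup tangent to $\Ker\,\theta_1\cap\Ker\,\theta_2$. Suppose that $\gamma$ is a geodesic from $(e_1,e_1,1)$ to $(e_2,e_2,k)$. For $i=1,2$, the fields $V_i'$ and $V_i''$ are Killing, so $g(V_i',\gamma')$ and $g(V_i'',\gamma')$ are constant. The first constant vanishes at the final point of $\gamma$, and the second vanishes at its initial point. Since $g(V_i,\cdot)=\theta_i$, formula \eqref{eq:split} gives
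\[
\theta_1(\gamma')=\theta_2(\gamma')=0.
\]
Hence the third component of $\gamma$ stays in $C$. No such geodesic exists if $k\notin C$.
\end{proof}

Together with Corollary~\ref{cor:finite}, this gives the result announced in the Introduction.

\begin{teo}\label{thm:threshold}
Let $r,s\ge0$ satisfy $r+s=9$ or $r+s\ge11$. All compact simply connected homogeneous semi-Riemannian manifolds of signature $(r,s)$ are geodesically connected if and only if $\min\{r,s\}\le1$. The ``if'' part holds in every dimension. In particular, all such manifolds of index $\nu$ are geodesically connected if and only if $\nu\le1$.
\end{teo}
\begin{proof}
Since $g$ and $-g$ have the same geodesics, we may assume $r\ge s$. The case $s=0$ is the Hopf--Rinow theorem, and the case $s=1$ is Corollary~\ref{cor:finite}.

Let $s\ge2$. If $r+s=9$, we use Proposition~\ref{prop:counter}. Assume now $r+s\ge11$. If $s\le7$, multiply the example of signature $(9-s,s)$ by a round sphere of dimension $r+s-9\ge2$. If $s\ge8$, multiply the example of signature $(5,4)$ by a round $S^{r-5}$ and by a negative definite round $S^{s-4}$. These products are compact, simply connected and homogeneous. Their geodesics project to geodesics of the first factor, so they are not geodesically connected.
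\end{proof}

The same argument shows that the assumption on the orbits in Theorem~\ref{thm:lorentz} cannot simply be removed.

\begin{example}
On $S^3\times(\R/\Z)$ consider the homogeneous Lorentzian metric $h+2\alpha\,\dd\tau$, where $\tau$ is the coordinate on the circle. The orbits of $\mathrm{SU}(2)$ are degenerate, and $g(V,\cdot)=\dd\tau$. By \eqref{eq:split}, $\tau$ is constant along any geodesic from $(e_1,0)$ to $(e_2,\tau_0)$. Hence these points are not joined by a geodesic unless $\tau_0=0$.
\end{example}

\subsection{Commuting timelike Killing fields}
Theorem~\ref{thm:criterion} also gives positive results in higher index.

\begin{prop}
Let $G$ be a compact connected semisimple Lie group acting transitively and isometrically on a manifold $(M,g)$ of index $\nu$. Assume that there are $\nu$ commuting $G$-invariant Killing fields that span a $\nu$-dimensional negative definite subspace at each point. Then $(M,g)$ is geodesically connected.
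\end{prop}
\begin{proof}
The scalar products of the given fields are constant, so we may take the fields $X_1,\dots,X_\nu$ to be orthonormal. Set $P_a(\xi)=\xi(X_a)$ and $K=H+\sum_aP_a^2$. Then $K$ is the Hamiltonian of a $G$-invariant Riemannian metric, and $H,K,P_1,\dots,P_\nu$ commute. For $b\ge0$ we have
\[
H_b=(1+b)K-\sum_aP_a^2.
\]
By Lemma~\ref{lem:freeze}, $m_b(\xi,T)$ differs by at most $c_0$ from the index for the Hamiltonian $(1+b)K-2\sum_aP_a(\xi)P_a$. The flow of $\sum_aP_a(\xi)P_a$ is lifted from $M$, so it preserves $\Ver$. The latter index is therefore $m_K(\xi,(1+b)T)$. Since $G=G'$, no nonzero covector is central, and this index tends to $+\infty$ by Lemma~\ref{lem:conj}. Hence $(H,K)$ is focusing.
\end{proof}

\subsection{A final remark}
Theorem~\ref{thm:threshold} determines the critical index, but not the least dimension of a counterexample. We do not decide the signatures with $\min\{r,s\}\ge2$ in dimensions at most $8$ or equal to $10$. We also do not give a complete description of the compact homogeneous Lorentzian manifolds with infinite fundamental group that are geodesically connected. In all these cases, Theorem~\ref{thm:criterion} shows where a counterexample with a compact transitive group has to be sought: some form $H+bK$, with $b\ge0$, must have a nonzero null covector whose Maslov index is bounded above for all times.

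\end{document}
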